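\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cv}{\mathfrak{C}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}
\title{The More Capable Poisson Broadcast Channel\\ with Four or More Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Poisson broadcast channel with $K$ receivers, each more capable than the next in the sense of Shende and Wagner, who treated $K=2$. We determine the capacity region of every such channel with four receivers. For arbitrary $K$ we determine it in three cases: when the ratios of dark current to gain are monotone, when an explicit balance condition holds, and when all these ratios exceed a constant depending only on $K$. Superposition coding is optimal in each case. The converses rest on a class of concave functions of the posterior mean that respect the ordering of the receivers, and on an optimality condition for the auxiliary random variables at a fixed time horizon.
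\end{abstract}

\section{Introduction}

In direct-detection optical communication, a receiver counts photons that arrive at rate $aX_t+\lambda$, where $X_t\in[0,1]$ is the transmitted intensity, $a$ is the gain, and $\lambda$ is the dark current. Kabanov~\cite{Kabanov} and Davis~\cite{Davis} found the capacity of this Poisson channel by martingale methods, and Wyner~\cite{Wyner} found it by discretizing time.

Both methods have been applied to broadcasting. Lapidoth, Telatar, and Urbanke~\cite{LTU} studied degraded receivers. Kim, Nachman, and El~Gamal~\cite{Kim} showed that superposition coding is optimal for most pairs of receivers. Shende and Wagner~\cite{SW} gave a continuous-time formula for mutual information with auxiliary random variables. They used it to show that the more capable and less noisy orders coincide for Poisson receivers, and to derive the capacity region of two receivers so ordered. We use ``more capable'' in their sense throughout.

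Less is known when there are more receivers. For discrete memoryless channels, superposition coding is optimal for any number of degraded receivers~\cite{Bergmans,Gallager} and for two less noisy receivers~\cite{KM}. The closest work to ours is that of Nair and Wang~\cite{NW}. They settled three less noisy receivers, as well as longer chains that can be interleaved with a degraded chain of virtual receivers, and they left four receivers open. In their converse all auxiliary random variables contain the past output of the middle receiver. With four receivers, no single past output can play this role.

This paper solves the four-receiver problem for Poisson channels, and the $K$-receiver problem for three classes of them (Theorem~\ref{Th:main}). We first find a class of functions for which the past of one receiver can be replaced by that of a weaker one (Theorem~\ref{Th:adm}). The optimal weighted sum rate of two receivers need not meet the conditions of that theorem, since its second derivative jumps. We show that the replacement can nevertheless be made (Theorem~\ref{Th:two}). The jump is paid for by an inequality that holds when the auxiliary random variable is optimal for the current time horizon.

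Several ingredients come from earlier work. Theorem~\ref{Th:adm} extends, for Poisson channels, Lemma~1 of~\cite{NW}, and its proof is a continuous version of their letter-by-letter replacement. Its part (ii) is an instance of the $\chi^2$ characterization of the less noisy order due to Makur and Polyanskiy~\cite{MP}. Concave envelopes and arguments about their maximizers are standard for broadcast channels; see~\cite{GN}. Our treatment of monotone ratios uses the method of Witsenhausen and Wyner~\cite{WW}, which was applied to degraded Z channels with many receivers in~\cite{Xie}.

We do not settle all more capable channels with $K\ge5$. Nor do we address the unordered pairs of receivers left open in~\cite{Kim}.

\section{Preliminaries}

Input waveforms are c\`adl\`ag functions from $[0,T]$ to $[0,1]$. A \emph{receiver} $Y$ with parameters $a>0$ and $\lambda\ge0$ observes a doubly-stochastic Poisson process with rate $aX_t+\lambda$. Its path on $[0,t]$ is denoted by $Y^t$. With $\phi(x)=(ax+\lambda)\log(ax+\lambda)$, define
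\[
f(x)=x\phi(1)+(1-x)\phi(0)-\phi(x),\qquad s=\frac{\lambda}{a},\qquad w(x)=-f''(x)=\frac{a}{x+s}.
\]
Thus $f$ is concave and vanishes at $0$ and $1$. We call $w$ the \emph{curvature} of the receiver. The function $1/w$ is affine, and any two numbers $w(0)>w(1)>0$ determine a receiver. The upper concave envelope of a function $G$ is denoted by $\Cv[G]$.

Throughout, the input is a function of a finite-valued random variable $M$. Auxiliary random variables are finite-valued and are conditionally independent of the outputs given $M$. We use the following form of~\cite[Theorem~1]{SW}.

\begin{Lemma}[Shende and Wagner]\label{Le:MI}
For auxiliary random variables $A$ and $B$,
\[
I(A;Y^t|B)=\int_0^t \E\big[f(\E[X_u|B,Y^u])-f(\E[X_u|A,B,Y^u])\big]\,du .
\]
\end{Lemma}

We also need a single-letter analogue. Let $\xi\in[0,1]$, let $A$ and $B$ be arbitrary, and let $J$ be binary with $P(J=1|\xi,A,B)=\epsilon(a\xi+\lambda)+O(\epsilon^2)$ uniformly. The binary entropy of $\epsilon z$ is $\epsilon z(1-\log\epsilon)-\epsilon z\log z+O(\epsilon^2)$, and the term linear in $z$ cancels from a mutual information. Hence
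\begin{equation}\label{EQ:rare}
\lim_{\epsilon\to0}\frac1\epsilon I(A;J|B)=\E\big[f(\E[\xi|B])-f(\E[\xi|A,B])\big].
\end{equation}

\section{Channel Model}

Write $Y\succeq Z$ if the curvature of $Y$ is at least that of $Z$ on $(0,1)$. By~\cite[Theorem~3]{SW}, this holds if and only if $Y$ is more capable than $Z$, and if and only if $Y$ is less noisy than $Z$. Our channel has receivers
\[
Y_1\succeq Y_2\succeq\dots\succeq Y_K,
\]
with associated quantities $a_k,\lambda_k,s_k,f_k,w_k$. We call $Y_{k+1}$ \emph{degraded} with respect to $Y_k$ if $a_{k+1}\le a_k$ and $s_{k+1}\ge s_k$. It can then be produced from $Y_k$ by thinning and adding independent arrivals.

Let $\mathcal R$ be the closure of the set of nonnegative tuples that satisfy
\begin{equation}\label{EQ:region}
R_k\le \E[f_k(\xi_{k+1})-f_k(\xi_k)],\qquad 1\le k\le K,
\end{equation}
for some finite-valued martingale $\xi_{K+1},\xi_K,\dots,\xi_1$ in $[0,1]$ with $\xi_{K+1}$ constant. The set $\mathcal R$ is convex: one may mix two martingales and replace $\xi_{K+1}$ by its mean, which only increases the bound on $R_K$.

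Given weights $\mu_1,\dots,\mu_K\ge0$, put $V_0=0$ and
\begin{equation}\label{EQ:V}
g_k=\Cv[V_{k-1}-\mu_kf_k],\qquad V_k=\mu_kf_k+g_k .
\end{equation}
These functions are continuous and concave, with $V_1=\mu_1f_1$ and $V_k\ge V_{k-1}$. By induction, $V_k(x)$ is the maximum of $\sum_{i\le k}\mu_i\E[f_i(\xi_{i+1})-f_i(\xi_i)]$ over martingales with $\xi_{k+1}=x$. Therefore
\begin{equation}\label{EQ:support}
\max_{R\in\mathcal R}\sum_k\mu_kR_k=\max_{0\le x\le1}V_K(x).
\end{equation}

A \emph{layering} is a tuple of auxiliary random variables $U_1,\dots,U_{K+1}$ such that $M$ is a function of $U_1$, each $U_{k+1}$ is a function of $U_k$, and $U_{K+1}$ is constant. Given a layering and a time $t$, write
\[
x_k=\E[X_t|U_k],\qquad y_k=\E[X_t|U_k,Y_k^t],\qquad \tilde y_k=\E[X_t|U_k,Y_{k-1}^t].
\]
In particular $x_1=y_1=X_t$. If $G$ is continuous on $[0,1]$ and $-G''=\omega$, put
\[
S_k(\omega)=\E[G(x_k)-G(y_k)],\qquad \tilde S_k(\omega)=\E[G(x_k)-G(\tilde y_k)].
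\]
Both are linear in $\omega$, and both are nonnegative when $\omega\ge0$. For a fixed input, let
\[
\Psi(t)=\max_{\text{layerings}}\ \sum_{k=1}^K\mu_kI(U_k;Y_k^t|U_{k+1}).
\]

\begin{Lemma}\label{Le:max}
The maximum is attained, $\Psi$ is Lipschitz, and $\Psi(0)=0$. For almost every $t$, a layering that is optimal at time $t$ satisfies
\begin{equation}\label{EQ:deriv}
\Psi'(t)=\sum_{k=1}^K\mu_k\E[f_k(\tilde y_{k+1})-f_k(y_k)].
\end{equation}
Moreover, for $2\le m\le K$ and for the curvature $w$ of any receiver whatsoever,
\begin{equation}\label{EQ:opt}
\sum_{k=2}^m\big(\mu_{k-1}\tilde S_k(w)-\mu_kS_k(w)\big)\ge0 .
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Comparison of Receivers}

\begin{Def}
A continuous function $G$ on $[0,1]$ is \emph{admissible} if
\[
\E\, G(\E[\xi|Y^t])\le \E\, G(\E[\xi|Z^t])
\]
for all receivers $Y\succeq Z$, all inputs, all $t$, and all functions $\xi=\xi(M)\in[0,1]$.
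\end{Def}

Since the law of $M$ is arbitrary, this inequality also holds conditionally on an auxiliary random variable. Admissibility is preserved by adding an affine function and by the reflection $y\mapsto1-y$.

\begin{Theorem}\label{Th:adm}
Let $G$ be continuous on $[0,1]$ and twice continuously differentiable on $(0,1)$, with $\omega=-G''\ge0$. Then $G$ is admissible in each of the following cases:
\begin{enumerate}[(i)]
\item $y\,\omega(y)$ is nondecreasing and $(1-y)\,\omega(y)$ is nonincreasing;
\item $G(y)=-1/(y+\sigma)$, where $\sigma>0$;
\item $\omega(y)=1/(y+\sigma)-1/(y+\sigma')$, where $0\le\sigma<\sigma'$.
\end{enumerate}
\end{Theorem}

The curvature of every receiver satisfies (i). Condition (i) is preserved by nonnegative linear combinations and by pointwise maxima.

\begin{IEEEproof}
By continuity of $G$, we may assume that $\xi$ takes values in $(0,1)$. Let $\ell_Y(u,m)$ and $\ell_Z(u,m)$ be the two rates at time $u$ when $M=m$. For $\theta\in[0,1]$, let $O_\theta$ consist of two conditionally independent Poisson processes on $[0,t]$, with rates $\theta\ell_Y$ and $(1-\theta)\ell_Z$. We show that $H(\theta)=\E\,G(\E[\xi|O_\theta])$ is nonincreasing.

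For a nonnegative vector $\pi$ of total mass $|\pi|$, let $\Gamma(\pi)=|\pi|\,G\big(\sum_m\pi(m)\xi(m)/|\pi|\big)$, with $\Gamma(0)=0$. Then
\[
H(\theta)=\sum_{i,j\ge0}\frac{\theta^i(1-\theta)^j}{i!\,j!}\int_{[0,t]^{i+j}}\Gamma(\pi)\,du_1\cdots du_{i+j},
\]
where
\[
\pi(m)=P(M=m)\,e^{-\int_0^t(\theta\ell_Y+(1-\theta)\ell_Z)(u,m)\,du}\prod_{n\le i}\ell_Y(u_n,m)\prod_{n>i}\ell_Z(u_n,m).
\]
The terms and their derivatives are $O(C^{i+j}/(i!\,j!))$ for some $C$, so we may differentiate term by term. After shifting indices, this replaces $\Gamma(\pi)$ by the integral over $u$ of
\[
\big[\Gamma(\pi\ell_Y)-\nabla\Gamma(\pi)\cdot\pi\ell_Y\big]-\big[\Gamma(\pi\ell_Z)-\nabla\Gamma(\pi)\cdot\pi\ell_Z\big],
\]
where $\pi\ell$ is the vector with entries $\pi(m)\ell(u,m)$. Given $O_\theta$, let $x$ and $y$ be the conditional means of $X_u$ and $\xi$, and let $c$ be their conditional covariance. We obtain
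\[
H'(\theta)=-\E\int_0^t(Q_Y-Q_Z)\,du,
\]
where, for a receiver with parameters $(a,\lambda)$,
\[
Q=(ax+\lambda)\big[G(y)+G'(y)\Delta-G(y+\Delta)\big],\qquad \Delta=\frac{ac}{ax+\lambda},
\]
and $Q=0$ if $c=0$. Assume that $c\ne0$, so that $0<x<1$, and put $L=1/w$. Since $L_Y\le L_Z$, it suffices to show that $Q$ is nonincreasing in $L(0)$ and $L(1)$.

We have $\Delta=c\,(L(1)-L(0))/L(x)$, so Taylor's formula gives
\begin{equation}\label{EQ:Q}
Q=c^2\int_0^1\frac{1-v}{A_v+B_v}\;\omega\Big(\frac{A_v}{A_v+B_v}\Big)\,dv,
\end{equation}
where
\begin{align*}
A_v&=L(0)\,[(1-x)y-vc]+L(1)\,[xy+vc],\\
B_v&=L(0)\,[(1-x)(1-y)+vc]+L(1)\,[x(1-y)-vc].
\end{align*}
The four brackets are positive at $v=0$. At $v=1$ they are the conditional means of $(1-X_u)\xi$, $X_u\xi$, $(1-X_u)(1-\xi)$, and $X_u(1-\xi)$. They are therefore positive for all $v\in[0,1]$, and $A_v$ and $B_v$ increase with $L(0)$ and $L(1)$.

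In case (i), put $z=A/(A+B)$. Then
\[
\frac{\omega(z)}{A+B}=\frac{(1-z)\,\omega(z)}{B}=\frac{z\,\omega(z)}{A}.
\]
The second expression is nonincreasing in $A$, and the third is nonincreasing in $B$, as required. In case (ii), direct evaluation gives
\[
Q=\frac{c^2}{(y+\sigma)^2\,\big(A_1+\sigma(A_1+B_1)\big)},
\]
which is also nonincreasing. Case (iii) follows from this, because (\ref{EQ:Q}) is linear in $\omega$ and $\omega(y)=\int_\sigma^{\sigma'}\!\int_\tau^\infty 2(y+\tau')^{-3}\,d\tau'\,d\tau$.
\end{IEEEproof}

We next treat the two strongest receivers together. Put
\[
h=\mu_1f_1-\mu_2f_2,\qquad g=\Cv[h],\qquad \nu=\mu_2-\mu_1,
\]
so that $V_2=\mu_2f_2+g$.

\begin{Lemma}\label{Le:shape}
Suppose that $V_2$ is neither $\mu_1f_1$ nor $\mu_2f_2$. Then $\nu>0$, and there is a $p\in(0,1)$ such that $g$ is affine on one of the intervals $[0,p]$ and $[p,1]$, equals $h$ on the other, and is differentiable at $p$. Let $\mathcal I$ be the interval on which $g$ is affine. There is a $\theta\in[0,1]$ such that $\psi=(1-\theta)h+\nu f_1$ is concave and admissible, and $\chi=h-\psi=\theta h-\nu f_1$ is convex on $\mathcal I$.
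\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Theorem}\label{Th:two}
If $Y_1\succeq Y_2\succeq Z$, then for every input and every auxiliary random variable $U$,
\[
\mu_2I(U;Y_2^T)+\mu_1I(M;Y_1^T|U)\le\int_0^T\E\,V_2(\E[X_t|Z^t])\,dt .
\]
\end{Theorem}

\begin{IEEEproof}
Apply Lemma~\ref{Le:max} with $K=2$, and take a layering that is optimal at time $t$. Write
\[
y=\E[X_t|Y_2^t],\qquad z=\E[X_t|Z^t],\qquad z_2=\E[X_t|U_2,Z^t].
\]
It suffices to prove that $\Psi'(t)\le\E V_2(z)$ for almost every $t$. Since $f_1\ge0$, (\ref{EQ:deriv}) gives
\begin{equation}\label{EQ:two1}
\Psi'(t)\le\E[\mu_2f_2(y)-\mu_2f_2(y_2)+\mu_1f_1(\tilde y_2)].
\end{equation}
As $f_1$ is admissible, the right side is at most $\E[\mu_2f_2(y)+h(y_2)]\le\E V_2(y)$. This finishes the proof if $V_2$ equals $\mu_1f_1$ or $\mu_2f_2$, both of which are admissible.

Otherwise, take $\theta,\psi,\chi$ from Lemma~\ref{Le:shape}. Inequality (\ref{EQ:opt}) with $w=w_1$ reads
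\[
\mu_1\E f_1(\tilde y_2)\le\mu_2\E f_1(y_2)-\nu\,\E f_1(x_2).
\]
Substituting this in (\ref{EQ:two1}) yields
\begin{equation}\label{EQ:two2}
\Psi'(t)\le\E[\mu_2f_2(y)+\theta h(y_2)+\psi(y_2)-\nu f_1(x_2)].
\end{equation}

Let $\gamma$ be continuous on $[0,1]$ with $\gamma''=\min(\chi'',0)$. On $\mathcal I$ we have $g''=\gamma''=0$. Off $\mathcal I$ we have $g''=h''\le\theta h''\le\gamma''\le\chi''$. All the functions involved are differentiable at $p$. It follows that $\gamma$, $\theta g-\gamma$, and $g-\gamma$ are concave, and that $g-\gamma-\psi$ is convex. Hence
\begin{align*}
\E[\theta h(y_2)+\psi(y_2)-\nu f_1(x_2)]
&\stackrel{(a)}{\le}\E[\gamma(y_2)+(\theta g-\gamma-\nu f_1)(x_2)+\psi(z_2)]\\
&\stackrel{(b)}{\le}\E[\gamma(y_2)+(g-\gamma-\psi)(x_2)+\psi(z_2)]\\
&\stackrel{(c)}{\le}\E[\gamma(y_2)+(g-\gamma)(z_2)]\\
&\stackrel{(d)}{\le}\E[\gamma(y)+(g-\gamma)(z)].
\end{align*}
Here (a) uses $h\le g$, the concavity of $\theta g-\gamma$, and the admissibility of $\psi$ given $U_2$. Step (b) uses $h\le g$ again. Step (c) is Jensen's inequality for $g-\gamma-\psi$, and (d) is Jensen's inequality for $\gamma$ and $g-\gamma$.

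Finally,
\[
-(\mu_2f_2+\gamma)''=\max\big\{\mu_2w_2,\ (1-\theta)\mu_2w_2+(\theta\mu_1-\nu)^+w_1\big\},
\]
so $\mu_2f_2+\gamma$ is admissible by Theorem~\ref{Th:adm}(i). Thus (\ref{EQ:two2}) gives
\[
\Psi'(t)\le\E[(\mu_2f_2+\gamma)(y)+(g-\gamma)(z)]\le\E V_2(z).
\]
\end{IEEEproof}

\section{More Capable Poisson Broadcast Channel}

\subsection{Encoding and Decoding}

A code of duration $T$ maps independent messages $M_1,\dots,M_K$, each uniform on a finite set $\mathcal M_k$, to an input waveform. Receiver $k$ estimates $M_k$ from $Y_k^T$. A nonnegative tuple $(R_1,\dots,R_K)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $T$, some code has $\log|\mathcal M_k|\ge T(R_k-\epsilon)$ for all $k$ and average error probability at most $\epsilon$. The capacity region is the closure of the set of achievable tuples.

When all dark currents are positive, let $\alpha_k$ and $\beta_k$ be the smaller and the larger of the two numbers
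\[
\frac{w_{k-1}(0)}{w_k(0)}\qquad\text{and}\qquad\frac{w_{k-1}(1)}{w_k(1)} .
\]
Then $\alpha_k\le w_{k-1}/w_k\le\beta_k$ on $[0,1]$, and the more capable condition says that $\alpha_k\ge1$. Also put
\[
r_k=\frac{w_k(0)}{w_k(1)}=1+\frac1{s_k},\qquad \eta=\frac{\min_kr_k}{\max_kr_k},\qquad \kappa=\max\Big\{\frac13,\ \eta^2\Big\}.
\]

\begin{Theorem}\label{Th:main}
The Poisson broadcast channel with receivers $Y_1\succeq\dots\succeq Y_K$ has capacity region $\mathcal R$ if any one of the following conditions holds.
\begin{enumerate}[(I)]
\item $K\le4$. More generally, $Y_{k+1}$ is degraded with respect to $Y_k$ for $3\le k\le K-2$.
\item The sequence $s_1,\dots,s_K$ is nonincreasing or nondecreasing.
\item All dark currents are positive, and $\alpha_k\ge\beta_k^{1-\kappa}$ for $2\le k\le K$.
\item $s_k\ge s^*(K)$ for all $k$, where $s^*(K)$ is a finite constant depending only on $K$.
\end{enumerate}
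If the $s_k$ are nonincreasing, the region is the closure of the set of nonnegative tuples with
\begin{equation}\label{EQ:explicit}
R_k\le p_{K+1}\Big(\frac{f_k(p_{k+1})}{p_{k+1}}-\frac{f_k(p_k)}{p_k}\Big),\qquad 1\le k\le K,
\end{equation}
for some $0<p_{K+1}\le p_K\le\dots\le p_1\le1$. If they are nondecreasing, the same holds with $f_k(1-x)$ in place of $f_k(x)$.
\end{Theorem}

For example, take $(a_k,\lambda_k)=(24,24)$, $(30,45)$, $(6,2)$, $(6,3)$. Then $w_k(0)=24,20,18,12$ and $w_k(1)=12,12,4.5,4$, so (I) applies. A Poisson receiver lying between $Y_1$ and $Y_2$ has $w(0)/w(1)\le2$, while one lying between $Y_3$ and $Y_4$ has $w(0)/w(1)\ge8/3$. The latter cannot be degraded with respect to the former. Thus this channel cannot be interleaved, in the sense of~\cite{NW}, with Poisson receivers.

\subsection{Achievability}

Fix a martingale as in (\ref{EQ:region}), and let $W_k=(\xi_k,\dots,\xi_{K+1})$. Divide time into slots of length $\epsilon$ and hold the input constant on each slot. Let $J_i$ indicate whether receiver $i$ has an arrival in a slot with input $\xi_1$. On this discrete memoryless channel, superposition coding with successive decoding~\cite{Bergmans,NW} approaches the rates
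\[
R_k=\frac1\epsilon\min_{i\le k}I(W_k;J_i|W_{k+1}),\qquad 1\le k\le K.
\]
By (\ref{EQ:rare}), the $i$th term tends to $\E[f_i(\xi_{k+1})-f_i(\xi_k)]$ as $\epsilon\to0$. Since $f_i-f_k$ is concave for $i\le k$, this limit is smallest at $i=k$. Hence $\mathcal R$ is achievable. Martingales with $\xi_k\in\{0,p_k\}$ give (\ref{EQ:explicit}).

\subsection{Converse under Condition (I)}

Given a code, let $U_k=(M_k,\dots,M_K)$ and $M=U_1$. Fano's inequality and the independence of the messages give
\begin{equation}\label{EQ:Fano}
(1-\epsilon)\log|\mathcal M_k|\le I(U_k;Y_k^T|U_{k+1})+\log2 .
\end{equation}
Put $\Sigma_k=\sum_{i\le k}\mu_iI(U_i;Y_i^T|U_{i+1})$. By (\ref{EQ:support}), (\ref{EQ:Fano}), and the convexity of $\mathcal R$, it suffices to prove that
\begin{equation}\label{EQ:goal}
\Sigma_K\le T\max_xV_K(x)
\end{equation}
for all nonnegative weights. If $K<4$, append copies of $Y_K$ with weight zero. We may thus assume that $K\ge4$.

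We claim that $\Sigma_k\le\int_0^T\E V_k(y_{k+1})\,dt$ for $2\le k\le K-2$. For $k=2$, this is Theorem~\ref{Th:two} with $Z=Y_3$, applied conditionally on $U_3$. If the claim holds for $k$, then Lemma~\ref{Le:MI}, (\ref{EQ:V}), and Jensen's inequality give
\begin{align}
\Sigma_{k+1}&\le\int_0^T\E\big[\mu_{k+1}f_{k+1}(\tilde y_{k+2})+(V_k-\mu_{k+1}f_{k+1})(y_{k+1})\big]\,dt\nonumber\\
&\le\int_0^T\E V_{k+1}(\tilde y_{k+2})\,dt.\label{EQ:step}
\end{align}
When $k+1\le K-2$, degradedness and concavity allow us to replace $\tilde y_{k+2}$ by $y_{k+2}$. This proves the claim.

For the last receiver, the concavity and admissibility of $f_K$ give
\[
I(U_K;Y_K^T)\le\int_0^T\big(f_K(\E X_t)-\E f_K(\tilde y_K)\big)\,dt .
\]
Combining this with (\ref{EQ:step}) for $k=K-2$, we obtain
\[
\Sigma_K\le\int_0^T\big(\mu_Kf_K(\E X_t)+\E g_K(\tilde y_K)\big)\,dt\le\int_0^TV_K(\E X_t)\,dt,
\]
which implies (\ref{EQ:goal}).

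\subsection{Converse under Condition (II)}

In this subsection $t$ is uniform on $[0,T]$, and $\E$ includes the average over $t$. Suppose that the $s_k$ are nonincreasing. Put $p=\E X_t$, which we may assume to be positive, and set $y_{K+1}=p_{K+1}=p$. Lemma~\ref{Le:MI} and the admissibility of $f_k$ (or Jensen's inequality, if $k=K$) give
\begin{equation}\label{EQ:mono}
0\le\frac1TI(U_k;Y_k^T|U_{k+1})\le\E f_k(y_{k+1})-\E f_k(y_k).
\end{equation}

Let $\varphi_k(x)=f_k(x)/x$. Then $\varphi_k'(x)=-x^{-2}\int_0^xzw_k(z)\,dz<0$ and $\varphi_k(1)=0$. Since $0\le\E f_k(y_k)\le f_k(p)$, there is a unique $p_k\in[p,1]$ with $\E f_k(y_k)=p\,\varphi_k(p_k)$.

For $k<K$, the ratio $w_k/w_{k+1}$ is nondecreasing, and hence so is $\varphi_k'/\varphi_{k+1}'$. Therefore $\varphi_k\circ\varphi_{k+1}^{-1}$ is concave. Jensen's inequality, under the probability measure with density $y_{k+1}/p$, yields
\[
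\E f_k(y_{k+1})\le p\,\varphi_k(p_{k+1}).
\]
For $k=K$ this holds with equality. So the right side of (\ref{EQ:mono}) is at most that of (\ref{EQ:explicit}). Since it is nonnegative, $p_{k+1}\le p_k$. Together with (\ref{EQ:Fano}), this proves the converse.

If the $s_k$ are nondecreasing, apply the same argument to the variables $1-y_k$ and the functions $f_k(1-x)$.

\subsection{Converse under Conditions (III) and (IV)}

Since $\Sigma_K\le\Psi(T)$, it suffices to show that $\Psi'(t)\le V_K(\E X_t)$ for almost every $t$.

We may assume that
\begin{equation}\label{EQ:weights}
\mu_{k-1}\le\mu_k\le\beta_k\mu_{k-1},\qquad 2\le k\le K.
\end{equation}
To see this, note that $\xi_k$ enters the martingale formula for $V_K$ only through $\E[(\mu_{k-1}f_{k-1}-\mu_kf_k)(\xi_k)]$. If $\mu_k\le\mu_{k-1}$, this function is concave, so it is optimal to take $\xi_k=\xi_{k+1}$. Raising $\mu_k$ to $\mu_{k-1}$ then leaves $V_K$ unchanged. If $\mu_k\ge\beta_k\mu_{k-1}$, the function is convex, so it is optimal to take $\xi_k=\xi_{k-1}$. Raising $\mu_{k-1}$ to $\mu_k/\beta_k$ then leaves $V_K$ unchanged. Make the changes of the first kind in increasing order of $k$, and then those of the second kind in decreasing order. This gives (\ref{EQ:weights}) without decreasing $\Sigma_K$.

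The next lemma supplies multipliers for the inequalities (\ref{EQ:opt}).

\begin{Lemma}\label{Le:mult}
Suppose that all dark currents are positive. Let $\kappa_0=\eta^2$; if $\alpha_k\ge\beta_k^{2/3}$ for all $k$, one may instead take $\kappa_0=1/3$. There are continuous functions $\omega_2,\dots,\omega_K$ and $\omega_{K+1}=0$ such that, for $2\le k\le K$:
\begin{enumerate}[(a)]
\item $\omega_k-\omega_{k+1}$ is a nonnegative mixture of curvatures of receivers;
\item $w_{k-1}-\omega_k$ is nonnegative and satisfies Theorem~\ref{Th:adm}(i);
\item $\omega_k\ge\kappa_0w_{k-1}$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Take a layering that is optimal at time $t$, and put
\begin{equation}\label{EQ:Lambda}
\Lambda=\sum_{k=1}^K\Big(\E[g_k(x_{k+1})-g_k(x_k)]+\E[V_k(x_k)-V_{k-1}(x_k)]\Big).
\end{equation}
Every term here is nonnegative, and telescoping gives
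\[
\sum_{k=1}^K\mu_k\E[f_k(x_{k+1})-f_k(x_k)]=V_K(\E X_t)-\Lambda .
\]
Let $q_k=\mu_{k-1}(w_{k-1}-\omega_k)-\mu_k(w_k-\omega_k)$. Then
\begin{align}
V_K(\E X_t)-\Psi'(t)
&\stackrel{(a)}{\ge}\Lambda+\sum_{k=2}^K\big(\mu_{k-1}\tilde S_k(w_{k-1})-\mu_kS_k(w_k)\big)\nonumber\\
&\stackrel{(b)}{\ge}\Lambda+\sum_{k=2}^K\big(\mu_{k-1}\tilde S_k(w_{k-1}-\omega_k)-\mu_kS_k(w_k-\omega_k)\big)\nonumber\\
&\stackrel{(c)}{\ge}\Lambda+\sum_{k=2}^KS_k(q_k).\label{EQ:master}
\end{align}
Here (a) is (\ref{EQ:deriv}) with the nonnegative term $\mu_K\tilde S_{K+1}(w_K)$ dropped. For (b), apply (\ref{EQ:opt}) to $\omega_m-\omega_{m+1}$ and sum over $m$. Step (c) uses Lemma~\ref{Le:mult}(b) and Theorem~\ref{Th:adm}. It remains to show that the last line of (\ref{EQ:master}) is nonnegative.

\emph{Condition (III).} Take $\kappa_0=\kappa$. By the weighted arithmetic--geometric mean inequality,
\[
w_{k-1}+(\beta_k-1)\omega_k\ge(1-\kappa+\kappa\beta_k)\,w_{k-1}\ge\beta_k^{\kappa}\alpha_kw_k\ge\beta_kw_k .
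\]
Thus $w_{k-1}-\omega_k\ge\beta_k(w_k-\omega_k)^+$. With (\ref{EQ:weights}) this gives $q_k\ge0$, which completes the proof under (III).

\emph{Condition (IV).} Suppose that $s_k\ge1/\varepsilon$ for all $k$, where $\varepsilon\le1$. Take $\kappa_0=\eta^2\ge1-2\varepsilon$, and define
\[
\delta_k=(\mu_k-\mu_{k-1})\,w_k(1),\qquad
e_k=\mu_{k-1}w_{k-1}(1)w_k(1)\Big(\frac1{w_k}-\frac1{w_{k-1}}\Big).
\]
Then $\delta_k\ge0$, and $e_k$ is a nonnegative affine function. Since $w_k(1)\le w_k\le2w_k(1)$, we have $e_k\le\mu_{k-1}(w_{k-1}-w_k)\le4e_k$. Also $w_k-\omega_k\le2\varepsilon w_k$. Consequently
\begin{equation}\label{EQ:ek}
q_k\ge e_k-4\varepsilon\delta_k,\qquad \mu_kw_k-\mu_{k-1}w_{k-1}\ge\delta_k-4e_k .
\end{equation}
The function $q_k$ may now be negative near an endpoint of $[0,1]$. The next lemma shows that the other terms of (\ref{EQ:master}) make up for this.

\begin{Lemma}\label{Le:end}
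Let $\Theta=\Lambda+\sum_{k=2}^KS_k(e_k)$. There are constants $C$ and $\varepsilon_0>0$, depending only on $K$, such that for $\varepsilon\le\varepsilon_0$ and $2\le m\le K$,
\[
S_m(4\varepsilon\delta_m-e_m/2)\le C\varepsilon\,\Theta .
\]
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

By (\ref{EQ:ek}) and Lemma~\ref{Le:end}, the last line of (\ref{EQ:master}) is at least $(1/2-KC\varepsilon)\Theta$. Taking $s^*(K)=\max\{1,\,1/\varepsilon_0,\,2KC\}$ completes the proof of Theorem~\ref{Th:main}.

\appendix[Proofs of Lemmas]

\begin{IEEEproof}[Proof of Lemma~\ref{Le:max}]
Let $F_k(P)$ be the value of $I(M;Y_k^t)$ when $M$ has law $P$. This is a continuous function on a simplex, and
\[
I(U_k;Y_k^t|U_{k+1})=\E\big[F_k(P_{M|U_{k+1}})-F_k(P_{M|U_k})\big].
\]
Hence $\Psi(t)$ is given by the recursion (\ref{EQ:V}) with $F_k$ in place of $f_k$. The concave envelope of a continuous function on a simplex is continuous and is attained by finite mixtures. The maximum is therefore attained.

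For a fixed layering $U$, let $\Psi_U(t)$ be the sum being maximized. By Lemma~\ref{Le:MI}, these functions vanish at $0$ and have a common Lipschitz constant. The same then holds for $\Psi$. At any fixed time, the posterior law of $M$ is almost surely continuous in time. So $\Psi_U$ is differentiable, with derivative given by the right side of (\ref{EQ:deriv}), wherever all the finitely many input waveforms are continuous. This excludes a countable set of times that does not depend on $U$. Suppose that $\Psi$ is also differentiable at $t$ and that $U$ is optimal at $t$. Then $\Psi-\Psi_U$ has a minimum at $t$, which proves (\ref{EQ:deriv}).

For (\ref{EQ:opt}), let $(a,\lambda)$ be the parameters of $w$. Using independent randomness, let $J$ equal $1$ with probability $\epsilon(aX_t+\lambda)$, and $0$ otherwise. Appending $J$ to each of $U_1,\dots,U_m$ gives another layering. By the chain rule and the identity $I(J;Y_1^t|U_1)=0$, this changes the objective by
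\[
\sum_{k=2}^m\big(\mu_kI(J;Y_k^t|U_k)-\mu_{k-1}I(J;Y_{k-1}^t|U_k)\big).
\]
By optimality, this change is nonpositive. Divide by $\epsilon$ and apply (\ref{EQ:rare}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{Le:shape}]
By hypothesis, $h$ is not concave and $\max h>0$. Hence both weights are positive and $h''$ changes sign. Write $h''=\mu_1w_1(\rho-1)$, where
\[
\rho(y)=\frac{\mu_2w_2(y)}{\mu_1w_1(y)}=b\,\frac{y+s_1}{y+s_2},\qquad b=\frac{\mu_2a_2}{\mu_1a_1}.
\]
The function $\rho$ is strictly monotone and crosses $1$. Since $w_2\le w_1$,
\begin{equation}\label{EQ:nu}
0<\max\rho-1\le\nu/\mu_1 .
\end{equation}

If $s_1>s_2$, then $h$ is first convex and then concave. Let $p$ maximize $h(y)/y$, and let $\mathcal I=[0,p]$. If $s_1<s_2$, then $h$ is first concave and then convex. Let $p$ maximize $h(y)/(1-y)$, and let $\mathcal I=[p,1]$. In both cases $0<p<1$, and $g$ is the tangent to $h$ at $p$ on $\mathcal I$ and equals $h$ elsewhere. Tangency means that
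\begin{equation}\label{EQ:tan}
\int_0^p\frac{y}{y+s_1}(\rho-1)\,dy=0\qquad\text{or}\qquad\int_p^1\frac{1-y}{y+s_1}(\rho-1)\,dy=0,
\end{equation}
respectively. On $\mathcal I$, the function $\rho$ is smallest at $p$. Also $\chi''=\mu_1w_1\,[\theta(\rho-1)+\nu/\mu_1]$. By (\ref{EQ:nu}), $\chi$ is therefore convex on $\mathcal I$ provided that
\begin{equation}\label{EQ:need}
\theta\,(1-\rho(p))\le\max\rho-1 .
\end{equation}

Suppose that $s_1>s_2$. Take $\theta=1$, so that $\psi=\nu f_1$ is concave and admissible. The function $\rho$ is convex and decreasing, and the weight $y/(y+s_1)$ is increasing. Bounding $\rho$ by its chord in (\ref{EQ:tan}) gives $1\le(\rho(0)+\rho(p))/2$, which is (\ref{EQ:need}).

Suppose that $s_1<s_2$. Then $1<\rho(1)<b$. Put
\[
\zeta(y)=b-\rho(y)=\frac{b(s_2-s_1)}{y+s_2},\qquad \theta=\frac{\zeta(1)}{b-1}\in(0,1).
\]
Since $(1-\theta)(b-1)=\rho(1)-1$,
\[
-\frac{\psi''(y)}{\mu_1a_1}=(1-\theta)\,b\Big(\frac1{y+s_1}-\frac1{y+s_2}\Big)+\frac{\nu/\mu_1-(\rho(1)-1)}{y+s_1}.
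\]
By (\ref{EQ:nu}) and parts (i) and (iii) of Theorem~\ref{Th:adm}, $\psi$ is concave and admissible.

In this case (\ref{EQ:need}) is equivalent to $\zeta(p)\zeta(1)\le(b-1)^2$. By (\ref{EQ:tan}), $b-1$ is the mean of $\zeta$ under the probability measure on $[p,1]$ proportional to $(1-y)\,dy/(y+s_1)$. In the variable $v=\log(y+s_2)$, this measure has density proportional to $(1-y)(y+s_2)/(y+s_1)$, which is decreasing. The mean of $v$ is thus at most the midpoint of its range. As $\zeta$ is proportional to $e^{-v}$, Jensen's inequality gives $b-1\ge\sqrt{\zeta(p)\zeta(1)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{Le:mult}]
A curvature $w$ is an increasing function of the pair $(w(0),w(1))$, homogeneous of degree one. It satisfies
\begin{equation}\label{EQ:wder}
(y\,w)'=\frac{w^2}{w(0)},\qquad \big((1-y)\,w\big)'=-\frac{w^2}{w(1)} .
\end{equation}

For $\kappa_0=\eta^2$, let $\hat w_k$ be the curvature with $\hat w_k(1)=w_{k-1}(1)$ and $\hat w_k(0)=w_{k-1}(1)\min_ir_i$. Put $\omega_k=\eta\,\hat w_k$. These functions are nonincreasing multiples of a single curvature, which gives (a). We have $\eta\, w_{k-1}\le\hat w_k\le w_{k-1}$, which gives (c). The same bounds give $\eta\,\hat w_k^2/\hat w_k(j)\le w_{k-1}^2/w_{k-1}(j)$ for $j=0,1$. So (b) follows from (\ref{EQ:wder}).

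For $\kappa_0=1/3$, let $\tau_1=0$ and $\tau_k=\tau_{k-1}+\log\alpha_k$. Define curvatures $w^{(\tau)}$, $\tau\ge0$, by setting $w^{(\tau_k)}=w_k$ and interpolating $\log w^{(\tau)}(0)$ and $\log w^{(\tau)}(1)$ linearly. Beyond $\tau_K$, continue both with slope $-1$. By hypothesis, all slopes lie in $[-3/2,-1]$. Hence
\[
e^{-3u/2}\,w^{(\tau)}\le w^{(\tau+u)}\le e^{-u}\,w^{(\tau)},\qquad u\ge0 .
\]
Put $\omega_k=\frac12\int_{\tau_{k-1}}^\infty w^{(\tau)}\,d\tau$. Then (a) holds, and $w_{k-1}/3\le\omega_k\le w_{k-1}/2$, which gives (c). For $j=0,1$,
\[
\frac12\int_{\tau_{k-1}}^\infty\frac{(w^{(\tau)})^2}{w^{(\tau)}(j)}\,d\tau\le\frac{w_{k-1}^2}{w_{k-1}(j)}\cdot\frac12\int_0^\infty e^{-u/2}\,du=\frac{w_{k-1}^2}{w_{k-1}(j)} .
\]
Again (b) follows from (\ref{EQ:wder}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{Le:end}]
Write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $K$. For an affine function $e$, Taylor's formula gives
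\begin{equation}\label{EQ:affine}
S_k(e)=\tfrac16\,\E\big[(y_k-x_k)^2\,(2e(x_k)+e(y_k))\big].
\end{equation}

The claim is trivial if $\delta_m=0$, so scale the weights to make $\delta_m=1$. By (\ref{EQ:weights}), $\mu_mw_m\le\mu_{m-1}w_{m-1}$ at one of the endpoints $0$ and $1$. By (\ref{EQ:ek}), $e_m\ge1/4$ at that endpoint. The facts used below are invariant under $y\mapsto1-y$, so we may assume that $e_m(1)\ge1/4$.

Let $n$ be the largest index in $\{2,\dots,m\}$ with $e_n(0)\ge1/(16K)$, and let $n=1$ if there is none. If $n=m$, then $e_m\ge1/(16K)$ everywhere, and the left side of the claim is nonpositive for small $\varepsilon$. Assume therefore that $n<m$. For $n<k\le m$, put
\[
b_k=\sum_{i=k}^me_i(1)\ge\frac14,\qquad \sigma_k=\frac{4^{-k-1}}{b_k}\le\frac1{16}.
\]
Summing the second inequality of (\ref{EQ:ek}) over the indices $k,\dots,m$ gives
\begin{equation}\label{EQ:strong}
\mu_mw_m-\mu_{k-1}w_{k-1}\ge1-\tfrac14-8b_k\sigma_k\ge\tfrac12\qquad\text{on }[0,2\sigma_k].
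\end{equation}
Define the events $\mathcal E_m=\{x_m\le\sigma_m\}$ and $\mathcal E_k=\mathcal E_{k+1}\cap\{x_k\le\min(2\sigma_{k+1},\sigma_k)\}$ for $n<k<m$. Each $\mathcal E_k$ is determined by $U_k$. Let
\[
D_k=\E\Big[\frac{(y_k-x_k)^2}{1+y_k/\sigma_k};\,\mathcal E_k\Big],\qquad N_k=\E\big[(V_m-V_{k-1})(x_k);\,\mathcal E_k\big].
\]

By (\ref{EQ:affine}), the left side of the claim is at most
\[
\E\big[(y_m-x_m)^2\,\big(2\varepsilon-b_m(x_m+y_m)/12\big)\big].
\]
If $24\varepsilon\le4^{-K-1}$, the integrand is positive only when $x_m+y_m\le\sigma_m$, and the expectation is at most $4\varepsilon D_m$. It remains to prove that $D_m\lesssim\Theta$.

\emph{Step 1: the increments $x_{k-1}-x_k$.} Fix $n<k\le m$, and write $\sigma=\sigma_k$, $x=x_k$, $x'=x_{k-1}$, and $N=V_m-V_{k-1}\ge0$. We claim that, on $\mathcal E_k$,
\begin{multline}\label{EQ:move}
\E\Big[\Big(N(x')+\frac{(x'-x)^2}{4}\Big)\mathbf 1\{x'\le2\sigma\}+\frac{\sigma x'}{8}\mathbf 1\{x'>2\sigma\}\,\Big|\,U_k\Big]\\
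\le2N(x)+\E[g_{k-1}(x)-g_{k-1}(x')\,|\,U_k].
\end{multline}
This is trivial if $x=0$, so let $0<x\le\sigma$. We have $g_{k-1}+N=g_m+\mu_mf_m-\mu_{k-1}f_{k-1}$. By (\ref{EQ:strong}), the function $z\mapsto g_{k-1}(z)+N(z)+(z-x)^2/4$ is concave on $[0,2\sigma]$. Let $\ell$ be a supporting line to it at $x$. Then $F=\ell-g_{k-1}$ is convex on $[0,1]$, $F(x)=N(x)$, and
\[
F(z)\ge N(z)+(z-x)^2/4,\qquad 0\le z\le2\sigma .
\]
For $z>2\sigma$, convexity gives
\[
F(z)\ge\frac{z-x}{2\sigma-x}\big(F(2\sigma)-F(x)\big)\ge\frac{\sigma z}{8}-\frac z\sigma N(x).
\]
Put $z=x'$ and take conditional expectations. Since $\E[x'|U_k]=x\le\sigma$, this proves (\ref{EQ:move}).

By (\ref{EQ:Lambda}) and (\ref{EQ:move}), $N_m\le\Lambda$, and $N_{k-1}\le2N_k+2\Lambda$ whenever $k-1>n$. So $N_k\lesssim\Lambda$ for all $n<k\le m$. Using (\ref{EQ:move}) once more,
\begin{equation}\label{EQ:move2}
\E\big[(x'-x)^2\,\mathbf 1\{x'\le2\sigma\}+\sigma x'\,\mathbf 1\{x'>2\sigma\};\,\mathcal E_k\big]\lesssim\Lambda .
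\end{equation}

\emph{Step 2: a recursion for $D_k$.} Keep this notation, and write $y'=y_{k-1}$. Given $U_k$, the function $y\mapsto(y-x)^2/(1+y/\sigma)$ is a positive multiple of $1/(y+\sigma)$ plus an affine function. By Theorem~\ref{Th:adm}(ii), its conditional mean does not decrease when $y_k$ is replaced by $\tilde y_k$. By Jensen's inequality, the same is true when $\tilde y_k$ is replaced by $y'$. Thus
\[
D_k\le\E\Big[\frac{(y'-x)^2}{1+y'/\sigma};\,\mathcal E_k\Big].
\]
On $\mathcal E_k$, the integrand is at most $\sigma(y'+\sigma)$. Where $x'>2\sigma$, the mean of this bound given $U_{k-1}$ is at most $2\sigma x'$. Where $x'\le2\sigma$, use $(y'-x)^2\le2(x'-x)^2+2(y'-x')^2$. With (\ref{EQ:move2}), we get $D_k\lesssim\Lambda+D'$, where
\[
D'=\E\Big[\frac{(y'-x')^2}{1+y'/\sigma};\,\mathcal E_k\cap\{x'\le2\sigma\}\Big].
\]
There are three cases.
\begin{itemize}
\item Suppose that $k-1=n$. If $n=1$, then $y'=x'$ and $D'=0$. Otherwise $e_n(x')\ge1/(32K)$ whenever $x'\le2\sigma$, so $D'\lesssim S_n(e_n)$ by (\ref{EQ:affine}).
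\item Suppose that $k-1>n$ and $b_{k-1}\le2b_k$. Then $\sigma_{k-1}\ge2\sigma$, so $D'\le D_{k-1}$.
\item Suppose that $k-1>n$ and $b_{k-1}>2b_k$. Then $e_{k-1}(1)\ge b_{k-1}/2\gtrsim1/\sigma_{k-1}$. The part of $D'$ on which $\max(x',y')\le\sigma_{k-1}$ is at most $2D_{k-1}$. By (\ref{EQ:affine}), the rest is $\lesssim S_{k-1}(e_{k-1})$.
\end{itemize}
Hence $D_{n+1}\lesssim\Theta$, and $D_k\lesssim D_{k-1}+\Theta$ for $n+1<k\le m$. Iterating at most $K$ times gives $D_m\lesssim\Theta$.
\end{IEEEproof}

\end{document}
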